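\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Eigenvalue fluctuations by moments]{A moment proof of the global eigenvalue fluctuations of random biregular bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Dumitriu and Zhu on linear eigenvalue statistics of uniform random biregular bipartite graphs. The limit is a weighted sum of Poisson variables for fixed degrees, and is Gaussian for degrees growing as $n^{o(1)}$. Both results follow from one estimate for the mixed moments of non-backtracking walk counts, valid for all lengths and all degrees. This estimate replaces Stein's method, the switchings of whole cycles, and the almost Ramanujan bound. We also enlarge the class of test functions, and correct the centering in the original statements when both degrees exceed two.
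\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eigenvalue fluctuations of random regular graphs}
For a random regular graph, the fluctuations of a linear statistic $\sum_i f(\lambda_i)$ are governed by short cycles. When the degree is fixed, the cycle counts are asymptotically Poisson \cite{Bol,Wor} and the statistic has an infinitely divisible limit. When the degree grows slowly, the limit is Gaussian. These limit laws were proved by Dumitriu, Johnson, Pal and Paquette \cite{DJPP} for the permutation model, and by Johnson \cite{Joh} for the uniform model. Both papers use Stein's method to approximate a growing number of cycle counts in total variation. The recent mesoscopic central limit theorem of Lee \cite{Lee} rests on the same approximation.

\subsection{Random biregular bipartite graphs}
Let $G$ be uniform among the simple bipartite graphs on $V_1\sqcup V_2$, with $|V_1|=n$ and $|V_2|=m$, in which all vertices of $V_j$ have degree $d_j$. Throughout, $d_1\ge d_2\ge2$, $(d_1,d_2)\ne(2,2)$, and
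\[
N=nd_1=md_2,\qquad D=d_1d_2,\qquad q=(d_1-1)(d_2-1).
\]
Thus $q\ge2$, $q\le D\le 4q$, $n\le m$ and $nm=N^2/D$. Let $X$ be the $n\times m$ biadjacency matrix of $G$, and let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of
\begin{equation}\label{eq:M}
M=\frac{XX^\top-(d_1+d_2-2)I}{\sqrt q}.
\end{equation}
The matrix $XX^\top$ is positive semidefinite with largest eigenvalue $D$, and $d_1+d_2-2\le q+1$. Hence
\begin{equation}\label{eq:trivial}
|\lambda_i|\le\lambda_1=q^{1/2}+q^{-1/2}\qquad(1\le i\le n).
\end{equation}

Dumitriu and Zhu \cite[Theorems 4.4 and 4.7]{DZ} extended the two limit laws to this model by Johnson's method. They count the switchings that create or destroy one short cycle and no other, build an exchangeable pair from them, and classify overlapping cycles to obtain a total variation bound. Walks that do not follow a cycle are enumerated separately. The tail of the Chebyshev series of $f$ is controlled by the spectral gap theorems of \cite{BDH,Zhu}, and the Gaussian limit is taken in a weighted sequence space.

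\subsection{Main results}
We prove the two limit laws as Theorems \ref{thm:fixed} and \ref{thm:gauss}. The probabilistic work is all in Theorem \ref{thm:moments}, which compares the mixed moments of the numbers of cyclically non-backtracking walks with those of a Poisson model. Its proof uses only the switching of two edges and a union bound. The estimate is crude, but it holds for \emph{every} length and loses only powers of the length and the degrees. So it both identifies the limit of each finite part of the Chebyshev series and bounds the rest: by a first moment for fixed degrees, and by a second moment, up to the truncation level of \cite{DZ}, for growing degrees.

The hypotheses become weaker. For fixed degrees, $f$ need only be analytic in an ellipse of parameter $\rho>q^{1/2}$, in place of $\rho>q^{7/2}$. For growing degrees, the series may be truncated at $q^k\approx n^\beta$ for any $\beta<1$, in place of $\beta<2/3$. Neither proof uses a spectral gap theorem. The hypothesis of \cite[Theorem 4.7]{DZ} is itself phrased on an interval supplied by \cite{Zhu}, and we quote that paper only to recover this phrasing, in Corollary \ref{cor:DZ}(a).

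Two corrections to the statements in the arXiv version of \cite{DZ} are necessary. First, they concern the matrix
\begin{equation}\label{eq:tau}
\frac{XX^\top-d_1I}{\sqrt q}=M+\tau I,\qquad \tau=\frac{d_2-2}{\sqrt q}\in[0,1),
\end{equation}
and are false as printed for $d_2\ge3$. They become true for $M$, with the centering constants \eqref{eq:gamma}. For $d_2=2$ this changes nothing. Second, the condition printed as $\beta<1/\alpha$ must read $\beta>1/\alpha$, which is what the proof in \cite{DZ} uses. We give counterexamples on both points, and we also find the limit laws for the matrix \eqref{eq:tau} itself.

Our tools are classical. The method of moments for cycle counts goes back to Bollob\'as \cite{Bol} and Wormald \cite{Wor}. Lemma \ref{lem:edge} is a switching estimate of McKay's type \cite{McK}; see Gao and Ohapkin \cite{GO} for general conditional versions. Revealing the graph along a walk and counting its self-intersections is the idea of Broder and Shamir \cite{BS}. A form of it bounds the exceptional walks in \cite{DZ}, and it is applied at fixed degree to non-backtracking loops in \cite{DS} and to pairs of them in \cite{MO}. Coste, Lambert and Zhu \cite{CLZ} combine the convergence of finitely many traces with a tightness bound for sums of random permutation matrices. Lemma \ref{lem:trace} is the biregular case of the Ihara--Bass formula \cite{Has,Bas}, and the threshold $\rho>q^{1/2}$ corresponds to the one in the trace formula for regular graphs in \cite{GLL}. What we add is the uniform estimate of Theorem \ref{thm:moments}, and the observation that it suffices.

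\subsection{Organization of the paper}
Section \ref{sec:walks} contains the moment estimate and the trace formula. In Section \ref{sec:fluct} we deduce the limit laws. Section \ref{sec:original}, which is not needed for the proofs, discusses the two corrections.

\section{Walk counts}\label{sec:walks}

In this section, implied constants are absolute unless a subscript shows otherwise. We write $K_{n,m}$ for the complete bipartite graph on $V_1\sqcup V_2$, $|H|$ for the number of edges of $H$, and $[x]_j=x(x-1)\cdots(x-j+1)$.

\subsection{Counting switchings of two edges}

\begin{lemma}\label{lem:edge}
Let $H\subseteq K_{n,m}$ satisfy $\PP(H\subseteq G)>0$ and $|H|+2D\le N/4$. For $u\in V_1$ and $v\in V_2$ with $uv\notin H$, put
\[
p=\PP(uv\in G\mid H\subseteq G),\qquad \nu=(d_1-\deg_Hu)(d_2-\deg_Hv).
\]
Then
\[
p\le\frac{2D}{N}\qquad\text{and}\qquad p=\frac{\nu}{N}\left(1+O\left(\frac{|H|+D^2}{N}\right)\right).
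\]
\end{lemma}

\begin{proof}
If $\nu=0$ then $p=0$, so assume $\nu\ge1$. Among the biregular graphs containing $H$, we count in two ways the switchings that replace $uv$ and another edge $u'v'$ by $uv'$ and $u'v$.

In a graph containing $uv$, we may choose any edge $u'v'$ outside $H$ such that $uv'$ and $u'v$ are absent. Each of these two conditions excludes at most $D$ edges. In a graph not containing $uv$, there are $\nu$ choices of edges $uv'$ and $u'v$ outside $H$, and a choice can be switched back unless $u'v'$ is present. Let $\Lambda$ be the number of paths $uv'u'v$ in $G$ whose first and last edges are outside $H$. The two counts give
\begin{equation}\label{eq:double}
pF=\E\big[(\nu-\Lambda)\mathbf 1_{\{uv\notin G\}}\mid H\subseteq G\big]\qquad\text{for some }F\in[N-|H|-2D,\,N].
\end{equation}
Thus $p\le\nu/F\le\theta:=2D/N$.

This bound needs only $|H|+2D\le N/2$, so it still applies after one or two edges are added to $H$. A path counted by $\Lambda$ is determined by its middle edge, which may or may not belong to $H$. Therefore
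\[
\E[\Lambda\mid H\subseteq G]\le|H|\theta^2+nm\theta^3\le 9D^2/N.
\]
The right side of \eqref{eq:double} thus lies between $\nu(1-\theta)-9D^2/N$ and $\nu$. Dividing by $F$ gives the second claim.
\end{proof}

\subsection{Poisson approximation of moments}

\begin{definition}[cyclically non-backtracking walk]
All walks start in $V_1$. A walk $(w_0,\dots,w_{2k})$ is \emph{non-backtracking} if $w_{i-1}\ne w_{i+1}$ for $0<i<2k$. It is \emph{cyclically non-backtracking} if also $w_{2k}=w_0$ and $w_{2k-1}\ne w_1$. Let $W_k$ be the number of cyclically non-backtracking walks of length $2k$ in $G$.
\end{definition}

A cycle of length $2j$ carries $2j$ such walks if $j\mid k$, and none otherwise. Accordingly, let $(Z_j)_{j\ge2}$ be independent Poisson variables with $\E Z_j=q^j/(2j)$, and set
\[
W_k^\infty=\sum_{j\mid k,\ j\ge2}2jZ_j,\qquad \mu_k=\E W_k^\infty\le2q^k.
\]
Note that $W_1=W_1^\infty=0$. All cumulants of a Poisson variable equal its mean. So, for $k_1,\dots,k_s\ge1$ and nonempty $B\subseteq\{1,\dots,s\}$, the joint cumulant of $(W^\infty_{k_i})_{i\in B}$ is
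\begin{equation}\label{eq:cumulant}
\kappa_B=\sum_{\substack{j\ge2\\ j\mid k_i\text{ for all }i\in B}}(2j)^{|B|-1}q^j.
\end{equation}
With $L=k_1+\dots+k_s$, and $\pi$ ranging over the partitions of $\{1,\dots,s\}$, the moment--cumulant formula reads
\begin{equation}\label{eq:poisson}
\E\prod_{i=1}^sW^\infty_{k_i}=\sum_\pi\prod_{B\in\pi}\kappa_B=O_s(L^sq^L).
\end{equation}

\begin{theorem}\label{thm:moments}
For all $n,d_1,d_2$ and all $k_1,\dots,k_s\ge1$ with sum $L$,
\[
\E\prod_{i=1}^sW_{k_i}=\E\prod_{i=1}^sW^\infty_{k_i}+O_s\left(\frac{(DL)^{2s+2}q^L}{N}\right).
\]
\end{theorem}

\begin{proof}
Put $\epsilon=(DL)^2/N$, so that the claimed error is $O_s(\epsilon(DL)^{2s}q^L)$. Every biregular graph has exactly $Nq^k/(d_1-1)$ non-backtracking walks of length $2k$. The number $\Omega$ of $s$-tuples of such walks with lengths $2k_1,\dots,2k_s$ is therefore deterministic, and
\begin{equation}\label{eq:Omega}
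\prod_iW_{k_i}\le\Omega\le N^sq^L=\epsilon^{-s}(DL)^{2s}q^L.
\end{equation}
Let $\epsilon_0>0$ be a small absolute constant. If $\epsilon>\epsilon_0$, the theorem follows from \eqref{eq:poisson} and \eqref{eq:Omega}. So assume $\epsilon\le\epsilon_0$. Then Lemma \ref{lem:edge} applies whenever $|H|\le2L$, with relative error less than $1/2$.

The product $\prod_iW_{k_i}$ counts tuples of cyclically non-backtracking walks. The union of the walks in such a tuple has minimum degree at least two. Hence it either consists of vertex-disjoint cycles or has more edges than vertices.

\smallskip
(1) \emph{Disjoint cycles.} Let the partition $\pi$ record which walks lie on the same cycle, and let $2j_B$ be the length of the cycle of the block $B$. Then $j_B\ge2$ and $j_B\mid k_i$ for $i\in B$. Put $J=\sum_Bj_B\le L$. The cycles can be placed in $K_{n,m}$ in $[n]_J[m]_J/\prod_B2j_B$ ways, and the walks can then be chosen in $\prod_B(2j_B)^{|B|}$ ways. Adding the $2J$ edges one at a time, Lemma \ref{lem:edge} shows that all of them lie in $G$ with probability
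\[
\frac{\big(d_1(d_1-1)d_2(d_2-1)\big)^J}{N^{2J}}\left(1+O\left(\frac{L+D^2}{N}\right)\right)^{2J}
=\left(\frac q{nm}\right)^J(1+O(\epsilon)).
\]
Also $[n]_J[m]_J=(nm)^J(1+O(\epsilon))$, because $J^2/n\le\epsilon$. The expected number of tuples with given $\pi$ and $(j_B)$ is thus $(1+O(\epsilon))\prod_B(2j_B)^{|B|-1}q^{j_B}$. By \eqref{eq:cumulant} and \eqref{eq:poisson}, these terms add up to
\[
\E\prod_iW_{k_i}^\infty+O_s(\epsilon L^sq^L).
\]

\smallskip
(2) \emph{More edges than vertices.} Given $G$, sample one of the $\Omega$ tuples uniformly, walk after walk and one vertex at a time. This takes $s+2L\le3L$ moves, each a uniform start in $V_1$ or a uniform non-backtracking step. Call a move a \emph{collision} if it is a start at a vertex already visited, or a step along a new edge to a vertex already visited. For the union of the walks,
\[
\#\text{vertices}-\#\text{edges}=s-\#\text{collisions}.
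\]
So the tuples under consideration have at least $s+1$ collisions.

Condition on the moves up to some time, and let $H$ be the set of edges they use. By biregularity, these moves have the same probability in every graph containing $H$. The conditional law of $G$ is therefore its law given $H\subseteq G$. If the next move is a start, it is a collision with probability at most $3L/n$. If it is a step, a collision requires an edge of $G$ outside $H$ from the current vertex to one of at most $3L$ visited vertices. By Lemma \ref{lem:edge}, the conditional probability of a collision is at most $6LD/N$ in both cases.

A union bound over the times of $s+1$ collisions now bounds the expected number of these tuples by
\[
\Omega\,(3L)^{s+1}\left(\frac{6LD}{N}\right)^{s+1}\le\Omega\,(18\epsilon)^{s+1}\le18^{s+1}\epsilon(DL)^{2s}q^L.\qedhere
\]
\end{proof}

We record two consequences. The case $s=1$ gives
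\begin{equation}\label{eq:first}
\E W_k=O(k^4q^k)\qquad\text{for all }k\ge1,\text{ provided that }D^4\le N.
\end{equation}
Next, let $\xi_k=q^{-k/2}(W_k-\mu_k)$ and $\xi_k^\infty=q^{-k/2}(W_k^\infty-\mu_k)$. Expanding the products and using $\mu_k\le2q^k$, we get
\begin{equation}\label{eq:centered}
\E\prod_{i=1}^s\xi_{k_i}=\E\prod_{i=1}^s\xi^\infty_{k_i}+O_s\left(\frac{(DL)^{2s+2}q^{L/2}}{N}\right).
\end{equation}

\subsection{Walk counts and Chebyshev polynomials}
Let $\Phi_0=1$. For $k\ge1$, let $\Phi_k(x)=2T_k(x/2)$ be the rescaled Chebyshev polynomial, so that $\Phi_k(z+z^{-1})=z^k+z^{-k}$, and define
\begin{equation}\label{eq:gamma}
\Gamma_k=\Phi_k+\gamma_k,\qquad
\gamma_k=\frac{d_1-1-d_1/d_2}{q^{k/2}}+\frac{(d_1/d_2-1)(1-d_2)^k}{q^{k/2}}.
\end{equation}
We have $\gamma_1=\tau$, and for $k\ge2$ each fraction has modulus at most $1$. So $|\gamma_k|\le2$ for all $k$. When $d_2=2$, $\gamma_k$ equals $(d_1-2)/(d_1-1)^{k/2}$ for even $k$ and $0$ for odd $k$, as in \cite{DZ}.

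\begin{lemma}\label{lem:trace}
For every $(d_1,d_2)$-biregular bipartite graph and every $k\ge1$,
\[
\sum_{i=1}^n\Gamma_k(\lambda_i)=q^{-k/2}W_k.
\]
\end{lemma}

\begin{proof}
Let $U$ be the $N\times(n+m)$ edge--vertex incidence matrix, and let $\Pi_j$ be the coordinate projection of $\mathbb R^{n+m}$ onto $V_j$. The matrix $P_j=U\Pi_jU^\top-I$ is the indicator that two distinct edges meet in $V_j$. Reading a walk as a sequence of edges gives $W_k=\tr(P_1P_2)^k$. Put $Q_j=\Pi_jU^\top U-I$, that is,
\[
Q_1=\begin{pmatrix}(d_1-1)I&X\\0&-I\end{pmatrix},\qquad
Q_2=\begin{pmatrix}-I&0\\X^\top&(d_2-1)I\end{pmatrix}.
\]
Expand $(P_1P_2)^k$ and $(Q_1Q_2)^k$. By cyclicity, corresponding terms have the same trace, except for the term in which every factor is $-I$. Hence
\[
W_k=\tr(Q_1Q_2)^k+N-n-m.
\]
Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $X$. The singular value decomposition splits $Q_1Q_2$ into $m-n$ scalar blocks equal to $1-d_2$, and the $n$ blocks
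\[
\begin{pmatrix}d_1-1&\sigma_i\\0&-1\end{pmatrix}\begin{pmatrix}-1&0\\\sigma_i&d_2-1\end{pmatrix}.
\]
The $i$th block has determinant $q$ and trace $\sqrt q\,\lambda_i$, so its eigenvalues are $\sqrt q\,z^{\pm1}$ with $z+z^{-1}=\lambda_i$. Thus
\[
W_k=q^{k/2}\sum_{i=1}^n\Phi_k(\lambda_i)+(m-n)(1-d_2)^k+N-n-m,
\]
which is the claim, since $N/n=d_1$ and $m/n=d_1/d_2$.
\end{proof}

\section{Eigenvalue fluctuations}\label{sec:fluct}

Test functions are assumed real on the real axis. For $\rho>1$, let $\mathcal E_\rho=\{z+z^{-1}:1\le|z|<\rho\}$, the Bernstein ellipse with foci $\pm2$. If $f$ is analytic on $\mathcal E_\rho$, the Laurent series of $f(z+z^{-1})$ and Cauchy's estimate give
\begin{equation}\label{eq:cheb}
f=\sum_{k\ge0}a_k\Phi_k,\qquad |a_k|\le R^{-k}\max_{|z|=R}|f(z+z^{-1})|\quad(1\le R<\rho).
\end{equation}
The series converges locally uniformly on $\mathcal E_\rho$. We write $a_k=a_k(f)$ and $f_r=\sum_{k\le r}a_k\Phi_k$.

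We pass from finite sums to series by the following standard fact \cite[Theorem 3.2]{Bil}, where $\Rightarrow$ denotes convergence in distribution. Suppose that $S_{n,r}\Rightarrow S_r$ as $n\to\infty$ for each $r$, and that $S_r\Rightarrow S$ as $r\to\infty$. Then
\begin{equation}\label{eq:approx}
\lim_{r\to\infty}\limsup_{n\to\infty}\E|Y_n-S_{n,r}|=0\quad\text{implies}\quad Y_n\Rightarrow S.
\end{equation}

\subsection{Poisson fluctuations for fixed degrees}

\begin{theorem}\label{thm:fixed}
Fix $d_1,d_2$, and let $f$ be analytic on $\mathcal E_\rho$ for some $\rho>\sqrt q$. Then $f=\hat a_0+\sum_{k\ge1}a_k\Gamma_k$ on $\mathcal E_\rho$, where $\hat a_0=a_0-\sum_{k\ge1}a_k\gamma_k$. As $n\to\infty$,
\[
\sum_{i=1}^nf(\lambda_i)-n\hat a_0\ \Rightarrow\ Y_f:=\sum_{k\ge2}a_kq^{-k/2}W_k^\infty,
\]
and $Y_f$ is infinitely divisible.
\end{theorem}

\begin{proof}
Choose $R\in(\sqrt q,\rho)$. By \eqref{eq:cheb}, $|a_k|\le CR^{-k}$, and the expansion follows because $|\gamma_k|\le2$. By \eqref{eq:trivial} it is valid at every eigenvalue. Lemma \ref{lem:trace} then gives the exact identity
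\[
\sum_{i=1}^nf(\lambda_i)-n\hat a_0=\sum_{k\ge2}a_kq^{-k/2}W_k.
\]
Let $S_{n,r}$ and $S_r$ be the sums over $k\le r$ in this series and in that of $Y_f$. By Theorem \ref{thm:moments}, all moments of $S_{n,r}$ converge to those of $S_r$. As a finite linear combination of independent Poisson variables, $S_r$ is infinitely divisible and has a finite moment generating function. Hence $S_{n,r}\Rightarrow S_r$.

By \eqref{eq:first} and $\mu_k\le2q^k$, once $N\ge D^4$ the tails of both series have $L^1$ norm at most
\[
C'\sum_{k>r}k^4(\sqrt q/R)^k.
\]
This does not depend on $n$ and tends to $0$ as $r\to\infty$, so \eqref{eq:approx} applies. Infinite divisibility passes from $S_r$ to the limit $Y_f$.
\end{proof}

\subsection{Gaussian fluctuations for growing degrees}
Now fix $\beta\in(0,1)$, and let
\begin{equation}\label{eq:regime}
D\to\infty,\qquad D=n^{o(1)},\qquad r_n=\left\lfloor\frac{\beta\log n}{\log q}\right\rfloor.
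\end{equation}
Then $q\to\infty$ and $r_n\to\infty$. For an entire function $f$, define
\[
m_f^{(n)}=na_0+\sum_{k=1}^{r_n}a_k\big(q^{-k/2}\mu_k-n\gamma_k\big),\qquad
Y_f^{(n)}=\sum_{i=1}^nf(\lambda_i)-m_f^{(n)}.
\]
We first treat polynomials of degree at most $r_n$.

\begin{lemma}\label{lem:poly}
Assume \eqref{eq:regime}. Let $p_n$ be real polynomials of degree at most $r_n$ that converge to $g$ locally uniformly on $\mathbb C$. Then $Y^{(n)}_{p_n}\Rightarrow\mathcal N\big(0,\,2\sum_{k\ge2}ka_k(g)^2\big)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trace}, $Y_{p_n}^{(n)}=\sum_{k=2}^{r_n}a_k(p_n)\xi_k$. By \eqref{eq:cheb}, $a_k(p_n)\to a_k(g)$ and $|a_k(p_n)|\le C2^{-k}$, with $C$ independent of $n$.

Fix $s\ge2$ and $k_1,\dots,k_s\ge2$ with sum $L$. By \eqref{eq:cumulant}, the joint cumulant of the centered variables $\xi^\infty_{k_1},\dots,\xi^\infty_{k_s}$ is $\sum_j(2j)^{s-1}q^{j-L/2}$, summed over the common divisors $j\ge2$ of the $k_i$. Since $j\le L/s$ and $q\to\infty$, this tends to $2k$ if $s=2$ and $k_1=k_2=k$, and to $0$ otherwise. So the mixed moments of $(\xi_k^\infty)_{k\ge2}$ converge to those of independent $\mathcal N(0,2k)$ variables. By \eqref{eq:centered}, whose error is $n^{-1+o(1)}$, so do those of $(\xi_k)_{k\ge2}$. For fixed $r$, the method of moments gives
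\[
\sum_{k=2}^ra_k(p_n)\xi_k\Rightarrow\mathcal N\Big(0,\,2\sum_{k=2}^rka_k(g)^2\Big).
\]

For $k\le r_n$ we have $q^k\le n^\beta$. Thus \eqref{eq:cumulant} and \eqref{eq:centered} with $s=2$ show that, for large $n$,
\[
\E\xi_k^2\le4k+O(k^6D^6n^{\beta-1})=O(k^6).
\]
The sum of the terms with $r<k\le r_n$ therefore has $L^1$ norm at most $C'\sum_{k>r}k^32^{-k}$, and \eqref{eq:approx} applies.
\end{proof}

\begin{theorem}\label{thm:gauss}
Assume \eqref{eq:regime}, and let $f$ be an entire function satisfying one of the following conditions.
\begin{enumerate}[\rm(i)]
\item For some $K$ such that $\PP(\max_{i\ge2}|\lambda_i|\le K)\to1$, we have
\[
|(f-f_{r_n})(\lambda_1)|+n\sup_{[-K,K]}|f-f_{r_n}|\to0.
\]
\item $\sum_{k>r_n}|a_k|(n+k^4q^{k/2})\to0$.
\end{enumerate}
Then $Y_f^{(n)}\Rightarrow\mathcal N\big(0,\,2\sum_{k\ge2}ka_k^2\big)$. If each of the entire functions $g_1,\dots,g_t$ satisfies {\rm(i)} or {\rm(ii)}, then $(Y^{(n)}_{g_1},\dots,Y^{(n)}_{g_t})$ converges in distribution to a centered Gaussian vector with covariances $2\sum_{k\ge2}ka_k(g_i)a_k(g_j)$.
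\end{theorem}

\begin{proof}
The functions $f$ and $f_{r_n}$ have the same centering. So, by Lemma \ref{lem:trace},
\begin{equation}\label{eq:remainder}
Y_f^{(n)}-Y^{(n)}_{f_{r_n}}=\sum_{i=1}^n(f-f_{r_n})(\lambda_i)=\sum_{k>r_n}a_k\big(q^{-k/2}W_k-n\gamma_k\big).
\end{equation}
Under (i), the middle expression tends to $0$ in probability. Under (ii), the last one tends to $0$ in $L^1$, by \eqref{eq:first}. Lemma \ref{lem:poly} with $p_n=f_{r_n}$ gives the first claim. For the second, apply the lemma to the truncations of an arbitrary real linear combination of $g_1,\dots,g_t$, and use the Cram\'er--Wold device.
\end{proof}

It remains to match the hypotheses of \cite{DZ}. Zhu \cite[Theorems 1.1 and 1.3]{Zhu} proved bounds which imply the following: if $D=n^{o(1)}$ and either $d_1/d_2$ or $d_2$ is bounded, there is a constant $K_1$ with $\PP(\max_{i\ge2}|\lambda_i|\le K_1)\to1$. Theorem 4.7 of \cite{DZ} is stated in terms of such a constant. With the two corrections from the introduction, it is case (a) below, restricted to $\beta<2/3$. Case (b) needs no spectral gap and no condition on the ratio of the degrees.

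\begin{cor}\label{cor:DZ}
Assume \eqref{eq:regime}, and let $\alpha>1/\beta$. Let $f$ be entire, and suppose that for constants $C,K$ and a function $h$,
\begin{equation}\label{eq:DZ}
\sup_{[-K,K]}|f-f_k|\le Ce^{-\alpha kh(k)}\ \text{ for all }k,\qquad h(r_n)\ge\log q\ \text{ for large }n.
\end{equation}
Then Theorem \ref{thm:gauss} applies to $f$ in each of the following cases.
\begin{enumerate}[\rm(a)]
\item Either $d_1/d_2$ or $d_2$ is bounded, $K=K_1$, and $(f-f_{r_n})(\lambda_1)\to0$.
\item $K=2$ and $h$ is nondecreasing.
\end{enumerate}
\end{cor}

\begin{proof}
We have $nq^{-\alpha r_n}\le q^\alpha n^{1-\alpha\beta}\to0$. In case (a), this gives (i). In case (b), apply \eqref{eq:cheb} to $f-f_{k-1}$ with $R=1$. It shows that $|a_k|\le Cq^{-\alpha(k-1)}$ for $k>r_n$. Since $\alpha>1$ and $q\ge2$, the sum in (ii) is at most $2Cnq^{-\alpha r_n}+C\sum_{k>r_n}k^42^{1-k/2}$, which tends to $0$.
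\end{proof}

\section{Comparison with the original statements}\label{sec:original}

\subsection{The centering of the matrix}
The recursion for the non-backtracking walk matrices $A^{(k)}$ in the proof of \cite[Lemma 2.16]{DZ} omits the term $-(d_2-2)A^{(k)}$. This term removes the walks that return at once to their last vertex in $V_2$ and leave it by a third edge. The omission affects the limit laws, as the following example shows.

Let $d_2\ge3$ and $f(x)=x^3-3x$, the third basis polynomial in both theorems of \cite{DZ}. The matrix $XX^\top-d_1I$ has zero diagonal, and its other entries count common neighbors. Each vertex of $V_2$, with an ordered triple of distinct neighbors, contributes $1$ to the trace of its cube. Hence, for every $G$,
\[
\sum_{i=1}^nf(\lambda_i+\tau)=q^{-3/2}\tr(XX^\top-d_1I)^3\ge q^{-3/2}N(d_2-1)(d_2-2)=n^{1+o(1)}.
\]
The centering prescribed in \cite{DZ} is $0$ for fixed degrees and $q^{3/2}=n^{o(1)}$ for growing degrees. In both cases the centered statistic diverges.

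The correct limits for the matrix \eqref{eq:tau}, for all the test functions allowed in \cite{DZ}, are obtained by translating $f$.

\begin{cor}\label{cor:shift}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Fix $d_1,d_2$. Let $f$ be analytic on $\mathcal E_\rho$ with $\rho\ge q^{7/2}$, and put $g=f(\cdot+\tau)$. Then $\sum_if(\lambda_i+\tau)-n\hat a_0(g)\Rightarrow Y_g$.
\item Assume \eqref{eq:regime} and $\tau\to\tau_\infty$. Let $f$ be entire and satisfy condition {\rm(i)} of Theorem \ref{thm:gauss} with every $\lambda_i$ replaced by $\lambda_i+\tau$. Put $p_n=f_{r_n}(\cdot+\tau)$ and $g=f(\cdot+\tau_\infty)$. Then
\[
\sum_{i=1}^nf(\lambda_i+\tau)-m^{(n)}_{p_n}\Rightarrow\mathcal N\Big(0,\,2\sum_{k\ge2}ka_k(g)^2\Big),
\]
and the limits for finitely many such $f$ are jointly Gaussian.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The ellipse $\mathcal E_\rho$ contains the disc $|x|\le8\sqrt q-1$, which contains $\tau+\mathcal E_{2\sqrt q}$. So Theorem \ref{thm:fixed} applies to $g$.

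(2) By the hypothesis on $f$, the left side differs from $Y^{(n)}_{p_n}$ by a term that tends to $0$ in probability. Since $p_n\to g$ locally uniformly, Lemma \ref{lem:poly} applies. It also applies to linear combinations of such sequences.
\end{proof}

If $d_2$ is bounded, then $\tau_\infty=0$ and the variance in (2) is the one stated in \cite{DZ}. In general it depends on $\tau_\infty$: for $f(x)=x^3-3x$ it is $6+36\tau_\infty^2$. So the convergence of $\tau$ is needed for the matrix \eqref{eq:tau}, though not for $M$.

\subsection{The range of \texorpdfstring{$\beta$}{beta}}
Under the printed condition $\beta<1/\alpha$, the Gaussian limit can fail even for $d_2=2$. Take $n$ even and
\[
d_2=2,\qquad q=d_1-1=\big\lfloor\exp\big(\tfrac12\sqrt{\log n}-1\big)\big\rfloor,\qquad\alpha=2,\qquad\beta=\tfrac14,\qquad a_k=e^{-3k^2}.
\]
Then $\log q\le r_n$, and both are asymptotic to $\frac12\sqrt{\log n}$. Condition \eqref{eq:DZ} holds for every $K$ with $h(k)=k$. Moreover $\sum_{k>r_n}a_kk^4q^{k/2}\to0$. So $(f-f_{r_n})(\lambda_1)\to0$, and the random part of the last sum in \eqref{eq:remainder} tends to $0$ in $L^1$. However, all $\gamma_k$ are nonnegative, and the first even $k>r_n$ gives
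\[
n\sum_{k>r_n}a_k\gamma_k\ge ne^{-3(r_n+2)^2}q^{-(r_n+2)/2}=n^{1/8+o(1)}.
\]
By \eqref{eq:remainder} and Lemma \ref{lem:poly}, $Y_f^{(n)}\to-\infty$ in probability.

\end{document}
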